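\documentclass[aps,prx,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Exact Complexity Boundaries for Fermionic Dissipative Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-body dissipation can leave free fermions classically simulable or make them universal for quantum computing, but the known conditions for the two outcomes are far apart. We give a semidefinite condition that is necessary and sufficient for a Lindbladian with quadratic jump operators and a quartic Hamiltonian to preserve mixtures of Gaussian states. When it holds, the dynamics can be sampled in polynomial time. When it fails, we prove hardness for every two-mode process, every process with a single jump operator, and a family of lattice models of arbitrary size. Such a process becomes universal when combined with feedforward, or with an auxiliary dissipator that is itself simulable. Without either, it is hard to sample to exponential accuracy unless the polynomial hierarchy collapses. In these senses, simultaneous pair loss and gain is hard whenever the two rates differ, which determines a phase diagram left open by Shtanko \textit{et al.}
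\end{abstract}
\maketitle

Noninteracting fermions are among the few many-body systems whose measurement outcomes a classical computer can sample efficiently \cite{terhal,bravyi05}. Whether this survives coupling to an environment depends on the form of the coupling. Shtanko, Deshpande, Julienne, and Gorshkov \cite{shtanko} studied the question for quadratic-linear Lindblad jump operators. They found three easy classes: sets of jump operators closed under the adjoint (EC1), Gaussian unitary jumps (EC2), and linear jumps (EC3). They also showed that pair loss yields universal quantum computation through the Zeno effect. A wide gap separates these results. For pair loss at rate $\Gamma$ and pair gain at rate $\Gamma'$, they obtained easiness at $\Gamma=\Gamma'$ and hardness when the smaller rate is below $p_0^2/8\pi^2$ times the larger, where $p_0$ is a fault-tolerance threshold. They left all other ratios open.

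Later work has enlarged the easy region. Gonz\'alez-Garc\'ia \textit{et al.}\ \cite{gonzalez} proved that on-site density interactions are simulable under sufficiently strong dephasing, because the state remains \emph{convex Gaussian}, i.e., a mixture of Gaussian states \cite{demelo}. Pocklington and Clerk \cite{pocklington} treated linear jumps dressed with Gaussian unitaries, and Dias \textit{et al.}\ \cite{dias} found decompositions of noisy non-Gaussian gates. On the hard side, the sharpest results concern ancilla states. Every pure non-Gaussian state gives universality \cite{hebenstreit}. Convex-Gaussian states of four modes are completely characterized \cite{oszmaniec}. Improving on Bravyi's protocol \cite{bravyi06}, Luo and Bakalov \cite{luo} recently showed that all other four-mode states of fixed parity can be distilled. They also showed that non-Gaussianity does not imply distillability in general.

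In this work, we locate the boundary directly in terms of the Lindblad generator. We give an easiness condition that applies to any number of modes and prove that no weaker condition keeps the state convex Gaussian. We then give a hardness condition that needs neither a Zeno limit nor a fault-tolerance threshold. Our main result is that the two conditions are exact complements for all two-mode processes, all processes with one jump operator, and a family of lattice models. Table~\ref{tab} lists examples.

We build on several earlier ideas. The algorithm searches over the diffusive unravelings parametrized by Wiseman and Di\'osi \cite{wiseman}. The hardness proof ends with the distillation protocols of Refs.~\cite{luo,bravyi06}. For a purely quadratic process on two modes, the Choi state has four modes, so the existence of a dichotomy under feedforward could also be inferred from Refs.~\cite{oszmaniec,luo,bravyi06}. Our contributions are the explicit criteria, the reduction from arbitrarily many modes with polynomial overhead, the proofs that the criteria match, and the removal of intermediate measurements.

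\begin{table*}[t]
\begin{tabular}{@{}lll@{}} \toprule
Type & Jump operators & Easy if (hard otherwise) \\ \midrule
Pair loss and gain & $\sqrt\Gamma c_1c_2,\ \sqrt{\Gamma'}c_2^\dag c_1^\dag$ & $\Gamma=\Gamma'$\\
Incoherent hopping & $\sqrt h c_2^\dag c_1,\ \sqrt{h'}c_1^\dag c_2$ & $h=h'$\\
Pair loss and one-way hopping & $\sqrt\Gamma c_1c_2,\ \sqrt h c_2^\dag c_1$ & $\Gamma=h$\\
Pair loss, dephasing, and interaction $Un_1n_2$ & $\sqrt\Gamma c_1c_2,\ \sqrt\kappa n_1,\ \sqrt\kappa n_2$ & $\Gamma^2+4U^2\le4\kappa^2$\\
Pair loss on a bipartite graph, with dephasing & $\sqrt\Gamma c_ic_j$ on bonds, $\sqrt\kappa n_i$ on sites & $\mu\Gamma\le2\kappa$\\
One jump operator on any number of modes & $A$ & $A^\dag\wedge A=-u\,A\wedge A$ with $|u|\le1$\\ \bottomrule
\end{tabular}
\caption{Exact boundaries in the presence of arbitrary free Hamiltonians. ``Easy'' and ``hard'' have the meanings of Theorems 1 and 2, and $\mu$ is the largest eigenvalue of the adjacency matrix.}
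\label{tab}
\end{table*}

\textit{Model.---} Take $L$ modes with annihilation operators $c_j$ and Majorana operators $\gamma_1,\dots,\gamma_{2L}$, where $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. Write $n_j=c_j^\dag c_j$ and $Z_j=1-2n_j$. A \emph{process} is a generator
\be
\cL\rho=-i[H,\rho]+\sum_{k=1}^r\Bigl(A_k\rho A_k^\dag-\tfrac12\{A_k^\dag A_k,\rho\}\Bigr),
\ee
where each $A_k$ has degree at most two in the $\gamma_a$ and $H$ has degree at most four. A Hamiltonian of degree at most two is called \emph{free}. As in Ref.~\cite{shtanko}, coefficients may depend on time, with polynomially bounded values and derivatives. In dynamics \emph{built from} given processes, these are switched on and off on chosen modes and combined with arbitrary free Hamiltonians. There is no other noise. The initial state is a Fock state, and the task is to sample the occupations at time $t$ within total variation distance $\epsilon$.

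We always bring a process to a normal form. A constant in $A_k$ can be traded for a free Hamiltonian. Terms of odd degree are removed by adding a Majorana operator $\gamma_0$ and substituting $\gamma_a\to i\gamma_a\gamma_0$ \cite{colpa,shtanko}, which preserves the anticommutation relations and every $n_j$. Free Hamiltonians then correspond to all quadratic Hamiltonians in $\gamma_0,\dots,\gamma_{2L}$. We may therefore assume that each $A_k$ is homogeneous of degree two and that $H$ is even, with quartic part $H_4$.

Let $V\cong\CC^m$ be the span of the $m$ Majorana operators appearing in $\cL$. We identify a product of distinct Majorana operators with their wedge product in the exterior algebra $\Lambda V$. For homogeneous quadratic $A$ and $B$, the quartic part of $AB$ is then $A\wedge B=B\wedge A$. Define
\be
Q=\sum_kA_k^\dag\wedge A_k+2iH_4\ \in\ \Lambda^4V .
\ee
The \emph{easiness condition} is that some complex symmetric $r\times r$ matrix $u$ with operator norm $\|u\|\le1$ satisfies
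\begin{equation}
Q+\sum_{k,l}u_{kl}\,A_k\wedge A_l=0.\tag{E}
\end{equation}
The \emph{hardness condition} is that some linear map $T:V\to\CC^4$ satisfies
\begin{equation}
\eta\equiv|TQ|-\sum_k|TA_k|^2>0.\tag{H}
\end{equation}
Here $T$ acts on every factor of a wedge product, and $|\cdot|$ is the Euclidean norm of the coefficients. We identify $\Lambda^4\CC^4$ with $\CC$. Since $\eta$ is homogeneous in $T$, we may normalize $\|T\|=1$.

Section~\ref{sec:free} collects the free-fermion tools. Section~\ref{sec:easy} proves that (E) implies easiness. Section~\ref{sec:hard} proves that (H) implies hardness and shows when the two conditions are complementary. Section~\ref{sec:lattice} computes the boundary for lattice models.

\section{Free-fermion operations\label{sec:free}}

For any complex quadratic $X$, the operator $e^X$ maps a pure Gaussian state to a multiple of another. The new norm and covariance matrix can be computed in polynomial time, and so can the probabilities and output states of occupation measurements \cite{terhal,bravyi05}.

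We identify the Fock space of $m$ modes with $\Lambda\CC^m$. Denote the zero-, two-, and four-particle components of an even vector by $a$, $z$, and $b$. A Gaussian vector with $a\ne0$ equals $a\exp(z/a)$. Such vectors are dense among even Gaussian vectors, so all of these obey
\be\label{eq:plucker}
2ab=z\wedge z .
\ee

A linear map $T:\CC^m\to\CC^4$, with $m\ge4$ and singular values $\sigma_j$, induces a map $\hat T$ between Fock spaces. The \emph{filter}
\be\label{eq:filter}
\hat T\Big/\prod_{j=1}^4\max(1,\sigma_j)
\ee
can be implemented with Gaussian unitaries and postselected occupation measurements. Indeed, the singular value decomposition reduces $\hat T$ to number-conserving Gaussian unitaries, the projection of $m-4$ modes on the vacuum, and one-mode operators ${\rm diag}(1,\sigma_j)$. For $\sigma_j\le1$, mix the mode with an empty ancilla on a beam splitter and accept if the ancilla stays empty. For $\sigma_j>1$, use an occupied ancilla and accept if it stays occupied, which gives ${\rm diag}(1/\sigma_j,1)$.

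Finally, take $m$ fresh modes $f_a$ in the vacuum $\ket0$. Exchange each $\gamma_a$ in $V$ with $f_a+f_a^\dag$ by a Gaussian unitary, run $\cL$ for a time $\tau$, and undo the exchange. The net effect is that $\cL$ acts on the fresh modes with $\gamma_a$ replaced by $f_a+f_a^\dag$. Under this replacement, $O\ket0$ is exactly the element $O\in\Lambda V$, which we write as $\ket O$. The resulting Choi state has even parity and equals
\be\label{eq:choi}
\begin{split}
\rho_\tau={}&\ket0\bra0+\tau\sum_k\ket{A_k}\bra{A_k}\\
&-\tau\bigl(\ket K\bra0+\ket0\bra K\bigr)+R_\tau .
\end{split}
\ee
Here $K=iH+\frac12\sum_kA_k^\dag A_k$ has quartic part $Q/2$. Put $\lambda=\|H\|+\sum_k\|A_k\|^2$. The induced trace norm of $\cL$ is at most $2\lambda$ and $e^{\tau\cL}$ is a contraction, so Taylor's formula gives $\|R_\tau\|_1\le2\lambda^2\tau^2$.

\section{Easy class\label{sec:easy}}

\textbf{Theorem 1.} \textit{If the generator satisfies (E) at all times, then the evolution preserves convex-Gaussian states and can be sampled classically in time $\poly(L,t,1/\epsilon)$. Intermediate occupation measurements and feedforward are allowed. Conversely, if a process violates (E), then $\rho_\tau$ is not convex Gaussian for any sufficiently small $\tau>0$.}

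Condition (E) is preserved under sums of processes, by taking $u$ block diagonal. It contains EC1, with $u_{kl}=-1$ between each operator and its adjoint partner. It contains EC3, with $u=0$, because $\gamma_0\wedge\gamma_0=0$. Jumps from EC2 can be added to the algorithm below as random Gaussian unitaries, as in Ref.~\cite{shtanko}.

The class also has nonempty interior, in contrast to the fine-tuned classes of Ref.~\cite{shtanko}. Take $H=0$ and all jump operators $i\gamma_a\gamma_b$ with $a<b$. Then $Q=0$ and the products $A_k\wedge A_l$ span $\Lambda^4V$. After any sufficiently small perturbation they still span it, so (E) has a solution with small $u$.

\subsection{Efficient classical algorithm}

The idea is to choose a noise whose second-order term cancels the quartic part of $K$. By the Takagi factorization, $u=S^T{\rm diag}(s_k)S$ with $S$ unitary and $0\le s_k\le1$. The jump operators $B_k=\sum_lS_{kl}A_l$ define the same $\cL$. Let $X$ be uniformly distributed over the $4r$ operators
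\be
X=\sqrt r\Bigl(\pm\sqrt{\tfrac{1+s_k}2}\pm i\sqrt{\tfrac{1-s_k}2}\Bigr)B_k ,
\ee
with independent signs. This distribution is symmetric under $X\to-X$, and
\be
\mathbb E\,X\rho X^\dag=\sum_kA_k\rho A_k^\dag,\quad
\mathbb E\,X^2=\sum_{k,l}u_{kl}A_kA_l .
\ee
Condition (E) says precisely that $Y=-K-\frac12\mathbb EX^2$ has no quartic part. Hence
\be
g_X=\exp\bigl(\sqrt\delta\,X+\delta\,Y\bigr)
\ee
maps Gaussian vectors to Gaussian vectors.

The algorithm stores a pure Gaussian state $\psi$. In each time step of length $\delta$ it computes the $4r$ weights $\|g_X\psi\|^2$, selects $X$ with probability proportional to its weight, and replaces $\psi$ by $g_X\psi/\|g_X\psi\|$. Measurements are sampled from the stored state. Unlike in Ref.~\cite{shtanko}, the trajectories are nonunitary and their probabilities depend on the state.

\subsection{Performance of the algorithm}

Let $\beta=\poly(L)$ bound $\|X\|^2$, $\|Y\|$, and $2\lambda$, and take $\beta\delta$ small. Consider $\mathcal M\rho=\mathbb E\,g_X\rho g_X^\dag$. Odd powers of $\sqrt\delta$ cancel by symmetry, and the term of order $\delta$ is
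\be
\mathbb E\,X\rho X^\dag-K\rho-\rho K^\dag=\cL\rho .
\ee
Thus $\|\mathcal M-e^{\delta\cL}\|\le c\beta^2\delta^2$ in the induced trace norm, for an absolute constant $c$.

For a stored state $\rho=\ket\psi\bra\psi$, the average output of one step is $\mathcal M\rho/\Tr\mathcal M\rho$. Since $|\Tr\mathcal M\rho-1|\le c\beta^2\delta^2$, this output is within $2c\beta^2\delta^2$ of $e^{\delta\cL}\rho$. The bound survives averaging over $\psi$, and the exact evolution contracts the trace norm. The total error is therefore at most $2c\beta^2t\delta$. Freezing a time-dependent generator during each step adds $t\delta\poly(L)$. It suffices to take $t^2\poly(L)/\epsilon$ steps. Letting $\delta\to0$ shows that the exact state lies in the closed set of convex-Gaussian states.

The matrix $u$ need not be supplied. Minimizing the norm of the left side of (E) over $\|u\|\le1$ is a semidefinite program of polynomial size. It returns an inverse-polynomial residual $\zeta$ in polynomial time, and dropping this residual from $Y$ adds an error $t\zeta\poly(L)$. This proves the first part of Theorem 1.

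One case allows higher accuracy. Suppose a fixed process with algebraic coefficients satisfies (E) and is applied in pulses that alternate with free evolution. Its Choi state is convex Gaussian, so by Carath\'eodory's theorem each pulse has a decomposition into a bounded number of Gaussian Kraus operators \cite{bravyi05}. Gaussianity is a polynomial constraint. Finding such a decomposition to $q$ bits is thus a semialgebraic problem in a fixed number of variables, which takes time $\poly(q)$ \cite{basu}. Using these operators in place of $g_X$ gives runtime $\poly(L,t,\log(1/\epsilon))$.

\subsection{Optimality of the condition}

For a linear functional $\omega$ on $\Lambda^4V$, define the symmetric matrix $\Omega_{kl}=\omega(A_k\wedge A_l)$. The elements $\sum u_{kl}A_k\wedge A_l$, with $u$ symmetric and $\|u\|\le1$, form a compact convex set that is invariant under phases. By the Takagi factorization of $\Omega$, the maximum of ${\rm Re}\,\omega$ on this set is the trace norm $\|\Omega\|_1$. The separating hyperplane theorem then shows that (E) is equivalent to
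\be\label{eq:dual}
|\omega(Q)|\le\|\Omega\|_1\quad\text{for all }\omega .
\ee
Appendix~\ref{app:nec} derives this inequality from convex Gaussianity of $\rho_\tau$, which completes the proof of Theorem 1.

\section{Hard class\label{sec:hard}}

One of our hardness statements uses the auxiliary jump operator
\be\label{eq:ctheta}
C_\theta=\cos\theta\,Z_1+i\sin\theta\,Z_2 .
\ee
Since $C_\theta^\dag C_\theta=1$, it satisfies (E) with $u=0$ and is easy by itself.

\textbf{Theorem 2.} \textit{Let $\cL$ be a fixed process satisfying (H).}

\textit{(a) Dynamics built from $\cL$, with occupation measurements and feedforward, is universal for quantum computing.}

\textit{(b) For dynamics built from $\cL$ and the jump operators $C_\theta$, with no intermediate measurements, estimating one occupation number to within $1/10$ is BQP-hard.}

\textit{(c) Dynamics built from $\cL$ alone, applied in pulses with no intermediate measurements, cannot be sampled classically in time $\poly(L,t,\log(1/\epsilon))$ unless the polynomial hierarchy collapses to its third level.}

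\textit{The overhead of each reduction is polynomial in $m$ and $\lambda/\eta$, where $\|T\|=1$.}

Each of these three tasks is classically easy if $\cL$ satisfies (E) instead, by Sec.~\ref{sec:easy}.

\subsection{Reduction to a quantum circuit}

We use $\cL$ to prepare the state $\ket M=(\ket{0000}+\ket{1111})/\sqrt2$. On the even subspace of four modes, define
\be
\begin{split}
W&=2\ket M\bra M-1\\
&=\ket{0000}\bra{1111}+\ket{1111}\bra{0000}-\Pi_2 ,
\end{split}
\ee
where $\Pi_j$ projects on $j$ particles. Note that $\|W\|=1$.

Multiply $T$ by a phase so that $TQ=-|TQ|$. Prepare $\rho_\tau$ and apply the filter \eqref{eq:filter}, which equals $\hat T$ because $\|T\|=1$. The unnormalized output is $\sigma=\hat T\rho_\tau\hat T^\dag$. In Eq.~\eqref{eq:choi}, the vacuum contributes nothing to $\Tr W\sigma$. The jump terms contribute $-\tau\sum_k|TA_k|^2$, and the terms containing $K$ contribute $-\tau\,{\rm Re}\,TQ=\tau|TQ|$. Choosing $\tau=\eta/4\lambda^2$ gives
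\be\label{eq:raw}
\Tr W\sigma\ \ge\ \tau\eta-2\lambda^2\tau^2=\frac{\eta^2}{8\lambda^2}.
\ee
Let $F$ be the fidelity of the normalized output with $\ket M$. Because $\Tr W\sigma\le\Tr\sigma\le1$, both the acceptance probability and $2F-1$ are at least $\eta^2/8\lambda^2$.

We now have even four-mode states with $F>1/2$, to which the two-copy recurrence of Luo and Bakalov \cite{luo} applies. Appendix~\ref{app:rec} reproduces it and shows that it reaches $F\ge0.9$ at an expected cost polynomial in $1/(2F-1)$.

The remaining step is due to Bravyi \cite{bravyi06}. He shows that even four-mode states of fixed infidelity below $0.38$ can be converted into $\ket M$ with infidelity $\epsilon'$, using $O(\log^3(1/\epsilon'))$ copies, Gaussian unitaries, and occupation measurements. The conversion has a heralded success probability of at least $1/2$. He also shows that one copy of $\ket M$ and the same operations implement a CNOT gate on qubits encoded as $\{\ket{00},\ket{11}\}$. In this encoding, quadratic Hamiltonians generate all one-qubit gates.

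The expected number of uses of $\cL$ is therefore polynomial. By Markov's inequality, a polynomial batch of states $\rho_\tau$ prepared in advance suffices, except with a small, heralded probability. This proves (a).

\subsection{Hardness without measurements}

Jump operators of the form \eqref{eq:ctheta} can be viewed as continuous measurement with feedforward \cite{seif}. We use them to replace the classical controller in (a).

Since $C_\theta=Z_1e^{i\theta Z_1Z_2}$ is unitary, running it for a time $\varphi/\theta$ applies $Z_1^Ne^{iN\theta Z_1Z_2}$, where $N$ is Poisson distributed with mean $\varphi/\theta$. We have $\mathbb E|N\theta-\varphi|\le\sqrt{\varphi\theta}$, and $N$ is odd with probability $(1-e^{-2\varphi/\theta})/2$. In the diamond norm, the channel is therefore within
\be
2\sqrt{\varphi\theta}+e^{-2\varphi/\theta}
\ee
of complete dephasing of mode 1 followed by $e^{i\varphi Z_1Z_2}$. By periodicity we may take $\varphi\in[\pi,2\pi]$. Any inverse-polynomial error is then reached in polynomial time.

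Now $e^{i\varphi Z_1Z_2}=e^{i\varphi Z_2}e^{-2i\varphi n_1Z_2}$. Together with Gaussian unitaries, we thus obtain a gate that dephases a mode $j$ and applies $\exp(\alpha\,n_j\gamma_a\gamma_b)$, for any real $\alpha$ and any two Majorana operators of other modes.

This gate performs every task of the controller. At $\alpha=\pi/2$, it copies $n_j$ into two empty register modes, which is a measurement. Measuring one mode of $(\ket{00}+\ket{11})/\sqrt2$ supplies a random bit. Two gates with $\alpha=\pi/4$ give a controlled swap of register modes, which is universal for classical logic. The register is always diagonal in the occupation basis, so signs play no role. Finally, the protocol in (a) draws its two-Majorana rotations from a list of polynomial length. At each step, compute one control bit for each entry and apply all the controlled rotations. The result is a fixed schedule of polynomial duration, in which the occupation of an output mode approximates the acceptance probability of the circuit. This proves (b).

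For (c), we replace feedforward by guessing the measurement record and postselecting on a correct guess. Appendix~\ref{app:post} gives the argument.

\subsection{Completeness of the classification}

The two conditions exclude each other. Under (E), we have $TQ=-\sum_ks_k\,TB_k\wedge TB_k$. Since $|z\wedge z|\le|z|^2$ in $\Lambda^2\CC^4$, it follows that $|TQ|\le\sum_k|TB_k|^2=\sum_k|TA_k|^2$. For the other direction we need a normal form analogous to the one known for two qubits \cite{wootters,verstraete}.

\textbf{Lemma.} \textit{Let $z_1,\dots,z_r\in\Lambda^2\CC^4$ and $\Omega_{kl}=z_k\wedge z_l$. Then}
\be
\inf_{g\in SL(4,\CC)}\sum_k|gz_k|^2\le\|\Omega\|_1 .
\ee

Appendix~\ref{app:lemma} contains the proof. Call a functional \emph{decomposable} if it has the form $\omega_T(x)=Tx$ for some $T:V\to\CC^4$. Replacing $T$ by $gT$ with $\det g=1$ leaves $TQ$ unchanged. The lemma, applied to $z_k=TA_k$, therefore shows that (H) holds whenever a decomposable functional violates Eq.~\eqref{eq:dual}.

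\textbf{Theorem 3.} \textit{Exactly one of (E) and (H) holds for}

\textit{(i) every process on two modes, with any number of jump operators;}

\textit{(ii) every process with one jump operator, on any number of modes.}

In case (i), $m\le5$, counting $\gamma_0$. In dimension at most five, every alternating four-form is a wedge product of four linear forms. Every $\omega$ is therefore decomposable, and failure of (E) implies (H).

In case (ii), suppose that (H) fails. The polynomials $P_1(T)=TQ$ and $P_2(T)=T(A\wedge A)$ then satisfy $|P_1|\le|P_2|$ on all of $\CC^{4\times m}$. If $P_2$ vanishes identically, so does $P_1$, and we set $u=0$. Otherwise, restrict $P_1/P_2$ to the complex line through any two points where $P_2\neq0$. The restriction is a bounded rational function of one variable and hence constant. In both cases $P_1=-uP_2$ for a single number $u$ with $|u|\le1$. Decomposable functionals include all coordinate functionals, so $Q+uA\wedge A=0$. This is (E), and Theorem 3 is proved.

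The operators $C_\theta$ belong to both families. Within either family, the easy class is thus maximal: adding any one further process makes the estimation of a local observable BQP-hard.

\section{Application to lattice fermions\label{sec:lattice}}

Place one mode on each vertex of a graph. On each bond $(i,j)$, take an interaction $Un_in_j$ and the jump operators
\be
\sqrt\Gamma\,c_ic_j,\quad\sqrt{\Gamma'}c_j^\dag c_i^\dag,\quad\sqrt h\,c_j^\dag c_i,\quad\sqrt{h'}c_i^\dag c_j .
\ee
On each site, add the dephasing $\sqrt\kappa\,n_i$. Define
\be\label{eq:delta}
\begin{split}
w&=\Gamma+\Gamma'-h-h'+2iU,\\
\Delta&=|w|-2\sqrt{\Gamma\Gamma'}-2\sqrt{hh'} .
\end{split}
\ee

\textbf{Theorem 4.} \textit{(i) Let the graph be bipartite, with uniform rates and with $i$ in the first sublattice for every bond $(i,j)$. Let $\mu>0$ be the largest eigenvalue of its adjacency matrix $G$. Then (E) holds if $\mu\Delta\le2\kappa$, and (H) holds otherwise.}

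\textit{(ii) Let $\kappa=0$, with an arbitrary graph and bond-dependent parameters. Then (E) holds if $\Delta\le0$ on every bond, and (H) holds otherwise.}

To prove (i), write $\nu_i=c_i^\dag\wedge c_i$. The quartic part of $n_in_j$ is $\nu_i\wedge\nu_j$, so $Q=w\sum_{(i,j)}\nu_i\wedge\nu_j$. On each bond, the wedge product of the loss and gain operators is $\sqrt{\Gamma\Gamma'}\,\nu_i\wedge\nu_j$. That of the two hopping operators is $-\sqrt{hh'}\,\nu_i\wedge\nu_j$.

For a complex number $s$, let $u$ have the entry $-s$ between loss and gain on each bond and the entry $+s$ between the two hoppings. On the dephasing operators, let $u$ equal $-sG/\mu$. Then $\|u\|=|s|$, and (E) becomes
\be
w=2s\bigl(\sqrt{\Gamma\Gamma'}+\sqrt{hh'}+\kappa/\mu\bigr).
\ee
This has a solution with $|s|\le1$ when $\mu\Delta\le2\kappa$.

For the converse, let $v\ge0$ be a unit vector with $Gv=\mu v$. Then $\sum_{(i,j)}v_iv_j=\mu/2$. For $a,b>0$, with $i$ in the first sublattice and $j$ in the second, set
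\be
\begin{aligned}
Tc_i^\dag&=a\sqrt{v_i}\,e_1,&Tc_i&=a^{-1}\sqrt{v_i}\,e_2,\\
Tc_j^\dag&=b\sqrt{v_j}\,e_3,&Tc_j&=b^{-1}\sqrt{v_j}\,e_4 .
\end{aligned}
\ee
This gives $|TQ|=\mu|w|/2$ and
\be
\sum_k|TA_k|^2=\kappa+\frac\mu2\Bigl(\frac{\Gamma}{a^2b^2}+\Gamma'a^2b^2+\frac{hb^2}{a^2}+\frac{h'a^2}{b^2}\Bigr).
\ee
The quantities $ab$ and $a/b$ can be varied independently. The infimum is $\kappa+\mu(\sqrt{\Gamma\Gamma'}+\sqrt{hh'})$, so (H) holds when $\mu\Delta>2\kappa$.

For (ii), apply (i) to each bond separately. If every bond satisfies (E), so does their sum. If one bond satisfies (H), extend its map $T$ by zero to all other modes. This annihilates the terms of every other bond and completes the proof.

For pair loss and gain alone,
\be
\Delta=\bigl(\sqrt\Gamma-\sqrt{\Gamma'}\bigr)^2 .
\ee
The easy region in the phase diagram of Ref.~\cite{shtanko} is therefore the single point $\Gamma'/\Gamma=1$. Near this point $T$ has bounded norm, and $\eta/\lambda$ is of order $(\Gamma'/\Gamma-1)^2$. Theorem 2 thus still applies when the relative imbalance is only $1/\poly(L)$. The same conclusions hold for asymmetric hopping.

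For two-component atoms with on-site interaction and pair loss, the bonds join the two spin states on each site, so $\mu=1$. Coherent tunneling is a free Hamiltonian and does not enter. With independent dephasing of each spin state, the boundary is $\Gamma^2+4U^2=4\kappa^2$. At $\Gamma=0$, this reproduces the sufficient condition of Ref.~\cite{gonzalez} for this model, where the coefficient of $n_\uparrow n_\downarrow$ is written as $2U$. Theorem 4 shows that their threshold is optimal and extends it to inelastic collisions.

Two hard processes can also cancel. Pair loss and one-way hopping are each hard, but together they have $\Delta=|\Gamma-h|$ and are easy at equal rates.

\section{Discussion}

We have characterized the processes that preserve convex-Gaussian states and shown that, in several broad families, every other process is hard. In these families, an arbitrarily small violation of (E) suffices, however noisy the process is. The results have three limitations.

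First, we have not proved hardness at constant error for $\cL$ alone, without feedforward or $C_\theta$. Reference~\cite{shtanko} gives such a statement in the Zeno regime. Close to $\Gamma=\Gamma'$, our result for $\cL$ alone is Theorem 2(c).

Second, the reductions use noiseless auxiliary modes. If $\cL$ contains terms of odd degree, they also use the linear Hamiltonians allowed in Ref.~\cite{shtanko}, which give access to $\gamma_0$. Under strict parity superselection, Theorem 2 covers only even processes. Undetected parity flips can obstruct distillation \cite{luo}.

Third, (E) and (H) do not exhaust all processes. Appendix~\ref{app:gap} gives a three-mode example that satisfies neither, so Theorem 3(i) does not extend to three modes. The complexity of such processes remains open.

\appendix

\section{Necessity of the easiness condition\label{app:nec}}

In this Appendix, we derive Eq.~\eqref{eq:dual} under the assumption that $\rho_\tau$ is convex Gaussian along a sequence $\tau\to0$.

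Fix $\omega$, and let $\tilde\omega$ be the matrix of the bilinear form $\omega(z\wedge z')$ on $\Lambda^2V$. For $P\ge0$ on $\Lambda^2V$, define
\be
N(P)=\bigl\|(P^{1/2})^T\tilde\omega P^{1/2}\bigr\|_1 .
\ee
This function is continuous and homogeneous of degree one. If $P=\sum_\alpha\ket{z_\alpha}\bra{z_\alpha}$, then the matrix with columns $z_\alpha$ is $P^{1/2}$ times a partial isometry onto the range of $P$. Hence $N(P)$ is the trace norm of the matrix $\omega(z_\alpha\wedge z_{\alpha'})$.

Write $\rho_\tau=\sum_\alpha\ket{\psi_\alpha}\bra{\psi_\alpha}$ with unnormalized Gaussian vectors, which must be even. Equation~\eqref{eq:plucker} gives
\be
\begin{split}
2|\omega(\Pi_4\rho_\tau\ket0)|&=\Bigl|\sum_\alpha2a_\alpha^*\,\omega(b_\alpha)\Bigr|\\
&\le\sum_\alpha|\omega(z_\alpha\wedge z_\alpha)|\le N(\Pi_2\rho_\tau\Pi_2).
\end{split}
\ee
By Eq.~\eqref{eq:choi}, $\Pi_4\rho_\tau\ket0=-\tau Q/2+O(\tau^2)$ and $\Pi_2\rho_\tau\Pi_2=\tau\sum_k\ket{A_k}\bra{A_k}+O(\tau^2)$. Dividing by $\tau$ and taking the limit yields $|\omega(Q)|\le\|\Omega\|_1$.

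\section{Cost of distillation\label{app:rec}}

In this Appendix, we restate the recurrence of Ref.~\cite{luo} and bound its cost near $F=1/2$.

A random Gaussian unitary from a fixed finite set brings any even four-mode state of fidelity $F$ to the form \cite{bravyi06}
\be
F\ket M\bra M+p\,(1-\ket M\bra M),\qquad p=\frac{1-F}7 .
\ee
View this state as an ensemble of vectors $(a,z,b)$. Its nonzero second moments are $\mathbb E|a|^2=\mathbb E|b|^2=x$, $\mathbb E\,ba^*=y$, and $\mathbb E\,zz^\dag=p\,\Pi_2$, where $x=(F+p)/2$ and $y=x-p$. Note that $2x+6p=1$ and $2y-6p=2F-1$.

Apply to two independent copies the map $T(v,v')=2^{-1/4}(v+v')$ from $\CC^4\oplus\CC^4$ to $\CC^4$. The output components are
\be
\begin{gathered}
a''=aa',\qquad z''=(az'+a'z)/\sqrt2,\\
b''=(ab'+a'b+z\wedge z')/2 .
\end{gathered}
\ee
Their moments are
\be
\begin{gathered}
\mathbb E|a''|^2=x^2,\quad\mathbb E|z''|^2=6xp,\quad\mathbb E\,b''a''^*=xy,\\
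\mathbb E|b''|^2=(x^2+y^2+3p^2)/2 .
\end{gathered}
\ee
The trace of the output is $x(1-\xi)$, where $\xi=p(1-2p/x)$. The unnormalized expectation of $W$ is $2xy-6xp=x(2F-1)$. The new fidelity therefore satisfies
\be
2F'-1=\frac{2F-1}{1-\xi}.
\ee

For $1/2<F\le0.9$, we have $1/70\le p<1/14$ and $x>2/7>4p$. Hence $1/140\le\xi\le1/14$, and at most $1+140\ln[1/(2F-1)]$ rounds bring the fidelity to $0.9$. All four singular values of $T$ equal $2^{1/4}$, so the filter \eqref{eq:filter} is $\hat T/2$. It succeeds with probability $x(1-\xi)/4>1/16$. Each round thus multiplies the expected number of inputs by at most $32$. The total is polynomial in $1/(2F-1)$, with an exponent that we have not optimized.

\section{Hardness of sampling\label{app:post}}

In this Appendix, we prove Theorem 2(c) by the postselection method of Ref.~\cite{bremner}. Reference~\cite{fujii} used this method to locate a boundary for noisy commuting circuits.

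Any language in ${\rm PP}={\rm PostBQP}$ \cite{aaronson} is decided by postselected Hadamard--Toffoli circuits whose postselection probability is at least $2^{-q}$, with $q$ polynomial in the input size. Implement such a circuit by the protocol of Theorem 2(a), with error at most $2^{-q}/100$ conditioned on successful distillation. The cost remains polynomial because Bravyi's protocol is polylogarithmic in the inverse error. We may assume that distillation succeeds with probability at least $1/2$ and that there are exactly $R$ intermediate binary measurements, with $R$ polynomial.

A classical machine now draws the random bits of the protocol and a uniform guess $o\in\{0,1\}^R$ for the measurement record. These choices determine a schedule without feedforward. Whenever the protocol would measure a mode, the schedule leaves that mode idle until the end and continues with a fresh mode holding the guessed occupation. The machine calls the assumed sampler on this schedule and keeps the run only if the idle modes show $o$.

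With an exact sampler, the probability of keeping a given record and final outcome is $2^{-R}$ times its probability in the adaptive protocol. Postselect further on successful distillation and on the postselection bit of the circuit. The retained event has probability at least $2^{-R-q-2}$. Sampling error $\epsilon=2^{-R-q-10}$ therefore changes the conditional answer by less than $1/100$, while $\log(1/\epsilon)$ is polynomial. Thus ${\rm PP}\subseteq{\rm PostBPP}$, which collapses the polynomial hierarchy to its third level \cite{bremner}.

\section{Proof of the lemma\label{app:lemma}}

Write $e_{ab}=e_a\wedge e_b$. Take the basis of $\Lambda^2\CC^4$ formed by $(e_{12}+e_{34})/\sqrt2$, $i(e_{12}-e_{34})/\sqrt2$, and the analogous vectors for the index pairs $(13,42)$ and $(14,23)$. In this basis, $|z|$ is the standard norm on $\CC^6$ and $z\wedge z'=z^Tz'$. The image of $SL(4,\CC)$ is $SO(6,\CC)$. We may use all of $O(6,\CC)$, since a final real reflection corrects the determinant without changing norms.

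Unitary mixing of the $z_k$ changes neither side of the lemma. By the Takagi factorization, we may assume $z_k^Tz_l=s_k\delta_{kl}$, where $s_k>0$ for $k\le q$, $s_k=0$ for $k>q$, and $\sum_ks_k=\|\Omega\|_1$. Witt's theorem gives an element of $O(6,\CC)$ that sends $z_k/\sqrt{s_k}$, for $k\le q$, to the first $q$ basis vectors.

The remaining vectors then span a subspace $\mathcal N$ of the last $6-q$ coordinates, on which the bilinear form vanishes. The form also vanishes on the complex conjugate $\mathcal N^*$, and it pairs $\mathcal N$ with $\mathcal N^*$ nondegenerately. Consider the map that multiplies $\mathcal N$ by $\varepsilon$, multiplies $\mathcal N^*$ by $1/\varepsilon$, and fixes the orthogonal complement of $\mathcal N\oplus\mathcal N^*$. It lies in $O(6,\CC)$ and fixes the first $q$ basis vectors. As $\varepsilon\to0$, the sum of squared norms tends to $\sum_ks_k$, as required.

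\section{A process outside both classes\label{app:gap}}

On three modes, take the $15$ jump operators $i\gamma_a\gamma_b$ and $H=J(Z_1Z_2+Z_2Z_3+Z_1Z_3)$ with $J>0$. Then $Q=-iJ\,\phi\wedge\phi$, where $\phi=\gamma_1\gamma_2+\gamma_3\gamma_4+\gamma_5\gamma_6$.

Let $\omega$ sum the coefficients of the three monomials in $\phi\wedge\phi$, so that $|\omega(Q)|=6J$. On the three on-site bilinears, $\Omega$ has singular values $2,1,1$. It pairs off the other twelve bilinears with entries $\pm1$. Thus $\|\Omega\|_1=16$, and (E) fails for $J>8/3$.

Now let $T$ have singular values $\sigma_j$. The antisymmetric matrix of $\phi$ has norm one, so each of its $4\times4$ compressions has a Pfaffian of modulus at most one. Hence $|TQ|\le2J\sigma_1\sigma_2\sigma_3\sigma_4$. By the inequality of arithmetic and geometric means,
\be
\sum_k|TA_k|^2=\sum_{i<j}\sigma_i^2\sigma_j^2\ge6\sigma_1\sigma_2\sigma_3\sigma_4 .
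\ee
So (H) fails for $J\le3$, and neither condition holds for $8/3<J\le3$.

\end{document}
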